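\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\ls}{\lesssim}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ddt}{\frac{{\rm d}}{{\rm d}t}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\jap}[1]{\langle #1\rangle}

\title[The 2D Euler equations with one-component damping]{Instability and stability of the 2D Euler equations with damping in one velocity component}
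\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the rest state of the 2D incompressible Euler equations when only the vertical velocity is damped. We prove that it is nonlinearly unstable in $H^s(\R^2)$ for every $s>2$, which answers the stability problem for this system in the negative. Smooth solutions of size $\epsilon$ keep that size for a time of order $\epsilon^{-4}$, and this exponent is sharp. In a half-plane with a vertical wall, and in the plane under a reflection symmetry, data that are small with a horizontal weight $\jap{x}^\gamma$, $\gamma>\frac12$, generate global decaying solutions. The corresponding weighted stability estimate fails for $\gamma<\frac12$.
\end{abstract}

\maketitle

\section{Introduction}

The Euler equations with a partial damping are among the simplest models in which friction acts on only some directions of the motion. We consider the two dimensional system
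\begin{equation}\label{E}
\left\{
\begin{aligned}
&\p_t\bu+\bu\cdot\nabla\bu+\nabla p=-v\,\mathbf{e}_2,\\
&\nabla\cdot\bu=0,\\
&\bu|_{t=0}=\bu_0 .
\end{aligned}
\right.
\end{equation}
Here $\bu=(u,v)$ is the velocity, $p$ is the pressure and $\mathbf{e}_2=(0,1)$. The friction coefficient has been scaled to one. The fluid fills either $\Omega=\R^2$ or the half-plane $\Omega=\HH=\{(x,y):x>0\}$. In the second case we impose $u=0$ on the wall $x=0$. The vorticity $\omega=\curl\bu=u_y-v_x$ satisfies
\begin{equation}\label{V}
\p_t\omega+\bu\cdot\nabla\omega=v_x .
\end{equation}
In the plane $v_x=\mathcal{R}_1^2\omega$, where $\mathcal{R}_1$ is the first Riesz transform.

The right side of \eqref{V} is dissipative in $L^2$, but it destroys the maximum principle on which the global theory of the 2D Euler equations rests. Constantin and Vicol \cite{CV} obtained global regularity for equations of this type after adding a weak dissipation. Without it, Elgindi and Masmoudi \cite{EM} proved mild ill-posedness in $L^\infty$, and Elgindi and Shikh Khalil \cite{EK} proved strong ill-posedness. These two results concern short times and data that are large in $H^s$, $s>2$.

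For small data, Boardman, Lin and Wu \cite{BLW} record both the global regularity and the stability of the trivial solution of \eqref{E} as well known open problems. The stability question is raised again by Lai, Wu and Zhang \cite{LWZ}. Both papers obtain stability after coupling the fluid to a background magnetic field. For the Navier--Stokes equations with viscosity in one direction, Paicu and Zhu \cite{PZ} recently proved stability for small, reflection-symmetric data with weighted vorticity. Their equation keeps the maximum principle, and its dissipation gains a derivative. System \eqref{E} has neither property.

In the present work we settle the stability problem for \eqref{E}. The answer in Sobolev spaces is negative, although the linearized flow is a contraction in every $H^s(\R^2)$. We then show that a wall together with enough horizontal localization restores stability. Below, $T_*$ is the maximal time of existence, and $H^m_\sigma$ is the space of divergence free $H^m$ fields tangent to the wall, if there is one.

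We now state the main results. The basic case of the first one is $\Omega=\R^2$, $\gamma=0$.

\begin{Theorem}\label{T1}
Let $\Omega=\R^2$ or $\HH$, and let $0\le\gamma<\frac12$. Assume that the real numbers $s,m$ satisfy
\begin{equation}\label{sm}
2<s\le m,\qquad (5-2s)(m-1)<s-1 .
\end{equation}
For every $K>1$ there exists $C_K=C_K(s,m,\gamma)$ with the following property. For each $\epsilon\in(0,1]$ there are a divergence free $\bu_0\in C_c^\infty(\Omega)$ and a time $t<T_*$, $t\le C_K\epsilon^{-4/(1-2\gamma)}$, such that
\[
\|\jap{x}^\gamma\bu_0\|_{H^m}\le\epsilon,\qquad
\|\jap{x}^\gamma\nabla\bu(t)\|_{H^{s-1}}\ge K\epsilon .
\]
\end{Theorem}

\begin{Remark}
Condition \eqref{sm} holds when $m=s>2$. Taking $K=M/\epsilon$, we see that arbitrarily small data in $H^s(\R^2)$ reach any prescribed size $M$ in $H^s$. If $s\ge\frac52$, then \eqref{sm} holds for every $m\ge s$. Thus no loss of derivatives, however large, leads to a stability estimate in $H^3$.
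\end{Remark}

\begin{Corollary}\label{C1}
Assume \eqref{sm}. The data for which $\sup_{t<T_*}\|\bu(t)\|_{H^s}=\infty$ form a dense $G_\delta$ subset of $H^m_\sigma(\R^2)$.
\end{Corollary}

The usual energy estimate controls a solution of size $\epsilon$ up to a time of order $\epsilon^{-1}$. The next result gives the true time scale.

\begin{Theorem}\label{T2}
Let $\Omega=\R^2$ or $\HH$, and let $m\ge7$ be an integer. There exist $\epsilon_0,c_0,C>0$ such that, if $\bu_0\in H^m_\sigma$ and $\|\bu_0\|_{H^m}\le\epsilon\le\epsilon_0$, then $T_*>c_0\epsilon^{-4}$ and
\[
\|\bu(t)\|_{H^m}\le C\epsilon\quad\text{for }0\le t\le c_0\epsilon^{-4}.
\]
\end{Theorem}

\begin{Theorem}\label{T3}
Let $\Omega=\HH$, let $m\ge7$ be an integer and let $\frac12<\gamma<1$. There exists $\epsilon_0>0$ such that, if $\bu_0\in H^m_\sigma$ and
\[
\|\jap{x}^\gamma\bu_0\|_{H^m}\le\epsilon\le\epsilon_0,
\]
then $T_*=\infty$. Moreover, with $\kappa=(2\gamma-1)/26$,
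\begin{gather*}
\|\bu(t)\|_{H^m}+\|\jap{x}^{\frac12}\nabla\bu(t)\|_{H^{m-1}}\ls\epsilon,\\
\|\bu(t)\|_{L^2}\ls\epsilon\jap{t}^{-\frac\gamma2},\qquad
\|\bu(t)\|_{H^6}\ls\epsilon\jap{t}^{-\frac14-\frac\kappa2}.
\end{gather*}
The same holds for $\Omega=\R^2$ if $u_0$ is odd and $v_0$ is even in $x$.
\end{Theorem}

\begin{Remark}
By Theorem \ref{T1} with $\gamma=0$ and $s=m$, the bound in Theorem \ref{T2} fails if the exponent $4$ is increased. Theorems \ref{T1} and \ref{T3} also identify the critical weight. For small data in $\HH$, the uniform estimate
\[
\|\jap{x}^{\min\{\gamma,1/2\}}\nabla\bu(t)\|_{H^{m-1}}\ls\|\jap{x}^\gamma\bu_0\|_{H^m}
\]
is true for $\gamma>\frac12$ and false for $0\le\gamma<\frac12$. In Theorem \ref{T3} the vorticity need not vanish on the wall, and no compatibility condition other than $u_0=0$ is imposed there.
\end{Remark}

All three theorems reflect the linear damping rate $\xi^2/(\xi^2+\eta^2)$, which acts on long waves like a heat equation in $x$ alone. A shear flow of amplitude $a$ and length $L$ has Sobolev norm $aL^{1/2}$. It turns over in time $L/a$ and is damped in time $L^2$. Hence it can be small in $H^m$ and still strongly nonlinear. To prove Theorem \ref{T1} we let such a shear tilt a wave to high vertical frequency, as in Orr's mechanism \cite{Orr}. We control the periodic flow near a weak Kolmogorov flow, whose stability at the level of the enstrophy is in the spirit of Marchioro \cite{Mar}. We then localize it by a relative energy argument in the hydrostatic scaling, compare \cite{Br}.

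For Theorems \ref{T2} and \ref{T3} we combine a top order energy estimate with Fourier decay estimates at lower order, in which the factor $|\xi|$ gains half a power of time. This technique was used for degenerate symbols of the same kind by Elgindi \cite{El} and by Dong and Sun \cite{DS}. We also use Schonbek's Fourier splitting \cite{Sch}. The additional point is that, in $\HH$, concave weights in $x$ have a favorable sign in the vorticity estimate. Thus the weight $1+x$ is propagated with no loss of derivatives.

{\bf Notation.} We write $\|\cdot\|$, $\|\cdot\|_k$ and $\|\cdot\|_\infty$ for the norms of $L^2$, $H^k$ and $L^\infty$, and $\langle\cdot,\cdot\rangle$ for the inner product of $L^2$. In a mixed norm $L^p_xL^q_y$ the norm in $y$ is taken first. We set $\jap{z}=(1+|z|^2)^{1/2}$ and $\T=\R/2\pi\mathbb{Z}$. The constants $c$, $C$ and those implicit in $\ls$ and $\sim$ depend at most on $m,s,\gamma$.

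\section{Preliminaries}

We first recall the local theory. For the Euler equations it is classical, see \cite{KP,MB,Te}. The projected friction term is a bounded linear operator on $H^m_\sigma$, so it does not affect the proofs.

\begin{Proposition}\label{LWP}
Let $\Omega$ be $\R^2$, $\HH$ or a flat torus, and let $m>2$, with $m$ an integer if $\Omega=\HH$. For $\bu_0\in H^m_\sigma$, system \eqref{E} has a unique maximal solution $\bu\in C([0,T_*);H^m_\sigma)$, and $\nabla p\in C([0,T_*);L^2)$. If $T_*<\infty$, then $\int_0^{T_*}\|\nabla\bu\|_\infty\dd t=\infty$.
\end{Proposition}

Solutions satisfy the energy identity
\begin{equation}\label{L2}
\ddt\|\bu\|^2+2\|v\|^2=0 .
\end{equation}
Incompressibility gives
\begin{equation}\label{dx}
\p_x\bu=(-v_y,v_x),\qquad \omega_x=-\Delta v .
\end{equation}
So every derivative of $\bu$ that contains $\p_x$ is a derivative of the damped component. We will also use the commutator estimate on the line (see \cite[Chapter 3]{MB}): for $j\ge1$,
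\begin{equation}\label{Moser}
\|\p_y^j(fh)-f\p_y^jh\|_{L^2_y}\ls\|f_y\|_{L^\infty_y}\|\p_y^{j-1}h\|_{L^2_y}+\|\p_y^jf\|_{L^2_y}\|h\|_{L^\infty_y}.
\end{equation}

\begin{Lemma}\label{prod}
If $\bu\in H^6_\sigma$, then
\[
\|\bu\|_{W^{4,\infty}}^2\ls\|\bu\|_6\|v\|_6,\qquad
\|\bu\cdot\nabla\bu\|_4\ls\|\bu\|_6^{\frac12}\|v\|_6^{\frac32}.
\]
\end{Lemma}

{\bf Proof.}
For $|\alpha|\le5$, \eqref{dx} gives
\[
\|\p^\alpha\bu\|_{L^\infty_xL^2_y}^2\le2\|\p^\alpha\bu\|\,\|\p_x\p^\alpha\bu\|\ls\|\bu\|_6\|v\|_6 .
\]
The first estimate follows by Sobolev embedding in $y$. Next, $\bu\cdot\nabla\bu=u\,(-v_y,v_x)+v\,\p_y\bu$. Its derivatives of order at most $4$ are therefore sums of products $\p^\alpha\bu\,\p^{\alpha'}v$ with $|\alpha|+|\alpha'|\le5$. We estimate the first factor in $L^\infty_xL^2_y$ and the second in $L^2_xL^\infty_y$.
\hfill$\square$

We call a weight \emph{admissible} if $W\equiv1$, or if $\Omega=\HH$ and
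\[
W=W_\rho(x)=\frac{1+x}{1+x/\rho},\qquad\rho\ge1 .
\]
Each such weight is bounded and satisfies
\begin{equation}\label{W}
W\ge1,\qquad 0\le W'\le1,\qquad -2\le W''\le0,\qquad xW'\le W .
\end{equation}
Moreover $W_\rho$ increases to $1+x$ as $\rho\to\infty$. We write $\|f\|_W^2=\int_\Omega W|f|^2$. All constants below are independent of the admissible weight.

\begin{Lemma}\label{wl}
Let $W$ be admissible, $\bff=(f,h)\in H^1_\sigma$ and $q=\curl\bff$. Then
\begin{equation}\label{sign}
\int_\Omega Wq\,h_x\le-\|\nabla h\|_W^2,\qquad\|\nabla\bff\|_W\le\|q\|_W .
\end{equation}
Consequently, for $\bu\in H^k_\sigma$,
\begin{equation}\label{ell}
\sum_{1\le|\alpha|\le k}\|\p^\alpha\bu\|_W^2\sim\sum_{|\alpha|\le k-1}\|\p^\alpha\omega\|_W^2 .
\end{equation}
\end{Lemma}

{\bf Proof.}
After mollifying in $y$ we may integrate by parts. Since $h_y=-f_x$ and $f$ vanishes on the wall,
\[
\int Wf_yh_x=\int Wff_{xx}=-\|f_x\|_W^2+\frac12\int W''f^2\le-\|h_y\|_W^2 .
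\]
Expanding $q\,h_x$ and $q^2$ gives \eqref{sign}. Applying \eqref{sign} to $\p_y^j\bu$ proves the bound in \eqref{ell} for derivatives with at most one $\p_x$. The remaining ones follow by induction on the number of $x$-derivatives, from $u_x=-v_y$ and $v_x=u_y-\omega$.
\hfill$\square$

Finally, we fix a convention for the Fourier transform. If $\Omega=\HH$ and $\bff=(f_1,f_2)\in H^1$ with $f_1=0$ on the wall, we extend $f_1$ oddly and $f_2$ evenly in $x$. The extension belongs to $H^1(\R^2)$, and its curl is the odd extension of $\curl\bff$. We never take more than one $x$-derivative of an extension. In both domains $\widehat{\bff}(\zeta)$, $\zeta=(\xi,\eta)$, denotes the Fourier transform on $\R^2$, normalized so that $\|\widehat{\bff}\|=\|\bff\|_{L^2(\Omega)}$. The transform in $y$ alone is denoted by $\widetilde f(x,\eta)$.

\section{Decay estimates for the linearized equations}

Put $r=|\xi|/|\zeta|$ and let $\mathbb{P}$ be the Leray projection. If $\bu$ is divergence free, then $|\widehat v|=r|\widehat{\bu}|$, and the transform of $\mathbb{P}(v\mathbf{e}_2)$ is $r^2\widehat{\bu}$. The linearization of \eqref{E} is therefore solved by the operators $\cL(t)$ defined by
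\[
\widehat{\cL(t)\bff}=e^{-tr^2}\,\widehat{\mathbb{P}\bff},\qquad
|\widehat{\mathbb{P}\bff}|=|\zeta|^{-1}|\widehat{\curl\bff}|\le|\widehat{\bff}| .
\]

\begin{Lemma}\label{lin1}
Let $\bff\in H^4(\Omega)$, with $f_1=0$ on the wall if $\Omega=\HH$. The second component $h(t)$ of $\cL(t)\bff$ satisfies
\[
\|h_y(t)\|_\infty+\|h_{yy}(t)\|_\infty\ls\jap{t}^{-\frac34}\|\bff\|_4 .
\]
\end{Lemma}

{\bf Proof.}
For $|\xi|\le|\eta|$ we put $\xi=|\eta|z$, so that $z^2/2\le r^2\le z^2$. For $|\xi|\ge|\eta|$ we have $r^2\ge\frac12$. Hence, uniformly in $\eta$,
\[
\int_\R r^2e^{-2tr^2}\jap{\zeta}^{-2}\dd\xi\le\frac{|\eta|}{\jap{\eta}^2}\int_{-1}^1z^2e^{-tz^2}\dd z+\pi e^{-t}\ls\jap{t}^{-\frac32}.
\]
Since $|\widehat h|\le re^{-tr^2}|\widehat{\bff}|$, the Cauchy--Schwarz inequality gives
\[
\int_{\R^2}\jap{\eta}^2|\widehat h|\dd\zeta\ls\jap{t}^{-\frac34}\|\jap{\eta}^3\jap{\zeta}\widehat{\bff}\|\ls\jap{t}^{-\frac34}\|\bff\|_4 .
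\]
\hfill$\square$

The rate $\frac34$ is not integrable. In the half-plane we will improve it by showing that little energy lies in the weakly damped cone $S_\delta=\{r\le\delta\}$.

\begin{Lemma}\label{lin2}
Let $\Omega=\HH$, $\frac12<\gamma<1$ and $0<\delta\le\frac12$. Let $\bff\in H^1$ with $f_1=0$ on the wall. Then
\begin{equation}\label{cone1}
\|\widehat{\mathbb{P}\bff}\|_{L^2(S_\delta)}\ls\delta\,\|x^{\frac12}\curl\bff\|_{L^1_xL^2_y}.
\end{equation}
If in addition $\nabla\cdot\bff=0$, then
\begin{equation}\label{cone2}
\|\widehat{\bff}\|_{L^2(S_\delta)}\ls\delta^\gamma\|\jap{x}^\gamma\bff\|_1 .
\end{equation}
\end{Lemma}

{\bf Proof.}
On $S_\delta$ we have $|\xi|\le2\delta|\eta|$ and $|\zeta|\le2|\eta|$. For a function $q$ extended oddly,
\begin{equation}\label{sine}
|\widehat q(\xi,\eta)|\ls\int_0^\infty|\sin\xi x|\,|\widetilde q(x,\eta)|\dd x .
\end{equation}
Take $q=\curl\bff$ and $b(\eta)=\int_0^\infty x^{1/2}|\widetilde q(x,\eta)|\dd x$. Then $|\widehat q|\ls|\xi|^{1/2}b(\eta)$, so that
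\[
\|\widehat{\mathbb{P}\bff}\|_{L^2(S_\delta)}^2\ls\int_\R\int_{|\xi|\le2\delta|\eta|}\frac{|\xi|}{\eta^2}\,b(\eta)^2\dd\xi\dd\eta\ls\delta^2\|b\|_{L^2}^2 .
\]
Minkowski's inequality yields \eqref{cone1}.

If $\nabla\cdot\bff=0$, then $|\widehat{\bff}|\le2|\widehat{f_1}|$ on $S_\delta$. Since $\int_0^\infty x^{-2\gamma}\sin^2(\xi x)\dd x=C|\xi|^{2\gamma-1}$, \eqref{sine} gives
\[
|\widehat{f_1}(\xi,\eta)|^2\ls|\xi|^{2\gamma-1}\|x^\gamma\widetilde{f_1}(\cdot,\eta)\|_{L^2_x}^2 .
\]
Integrating over $|\xi|\le2\delta|\eta|$ and then in $\eta$, we obtain \eqref{cone2}.
\hfill$\square$

\section{Nonlinear stability}

In this section $m\ge7$ is an integer and $\bu$ is the $H^m$ solution of \eqref{E}. The quantity that governs the energy estimates is
\[
g(t)=\|v_y\|_\infty+\|\omega_x\|_\infty+\|u_y\|_\infty^2+\|\omega_y\|_\infty^2 .
\]
Note that the slowly decaying terms $u_y$ and $\omega_y$ enter only through their squares.

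\subsection{Energy estimates}
For an admissible $W$ and $6\le k\le m$, define
\[
\cE_{k,W}=\sum_{i+j\le k-1}2^{-i}\|\p_x^i\p_y^j\omega\|_W^2,\qquad
\cD_{k,W}=\sum_{1\le|\alpha|\le k}\|\p^\alpha v\|_W^2 .
\]

\begin{Lemma}\label{en}
There exists $\epsilon_1=\epsilon_1(m)>0$ such that, as long as $\|\bu\|_m\le\epsilon_1$,
\[
\ddt\cE_{k,W}+c\,\cD_{k,W}\le Cg\,\cE_{k,W}.
\]
\end{Lemma}

{\bf Proof.}
We drop the indices $k,W$. Let $\p^\alpha=\p_x^i\p_y^j$ with $i+j\le k-1$. The function $\p^\alpha\omega$ solves a transport equation with a source in $L^2$ and a Lipschitz velocity tangent to the wall. Hence
\[
\frac12\ddt\|\p^\alpha\omega\|_W^2=B_1^\alpha+B_2^\alpha+B_3^\alpha,
\]
where
\begin{gather*}
B_1^\alpha=\int W\p^\alpha v_x\,\p^\alpha\omega,\qquad
B_2^\alpha=\frac12\int uW'|\p^\alpha\omega|^2,\\
B_3^\alpha=-\int W\,[\p^\alpha,\bu\cdot\nabla]\omega\;\p^\alpha\omega .
\end{gather*}

Let $\cD^{l}$ be the part of $\cD$ with exactly $l$ derivatives in $x$. For $i=0$, Lemma \ref{wl} gives $\sum_jB_1^{(0,j)}\le-\cD^0-\cD^1$. For $i\ge1$, \eqref{dx} gives $\p^\alpha\omega=-\p^\alpha v_x-\p_x^{i-1}\p_y^{j+2}v$, and so
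\[
\sum_jB_1^{(i,j)}\le-\tfrac12\cD^{i+1}+\tfrac12\cD^{i-1}.
\]
Multiplying by $2^{-i}$ and summing, we find
\[
\sum_\alpha2^{-i}B_1^\alpha\le-\cD^0-\cD^1+\sum_{i=1}^{k-1}2^{-i-1}(\cD^{i-1}-\cD^{i+1})\le-c\,\cD .
\]

The term $B_2^\alpha$ vanishes if $W\equiv1$. Otherwise $|u|\le x\|u_x\|_\infty=x\|v_y\|_\infty$, and \eqref{W} gives $|B_2^\alpha|\ls\|v_y\|_\infty\cE$.

Consider $B_3^\alpha$ with $i=0$ and $j\ge1$. For each $x$ we apply \eqref{Moser} to $(f,h)=(u,\omega_x)$ and to $(f,h)=(v,\omega_y)$. By \eqref{dx} and \eqref{ell},
\[
\|\p_y^{j-1}\omega_x\|_W+\|\p_y^jv\|_W\ls\cD^{\frac12},\qquad
\|\p_y^ju\|_W+\|\p_y^j\omega\|_W\ls\cE^{\frac12}.
\]
It follows that
\[
|B_3^\alpha|\ls(\|u_y\|_\infty+\|\omega_y\|_\infty)\cD^{\frac12}\cE^{\frac12}+(\|\omega_x\|_\infty+\|v_y\|_\infty)\cE .
\]

If $i\ge1$, then $\|\p^\alpha\omega\|_W\ls\cD^{1/2}$. Moreover, by \eqref{dx} the commutator is a sum of products $\p^{\alpha'}v\,\p^{\alpha''}\bu$ with
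\[
1\le|\alpha'|,|\alpha''|\le k,\qquad|\alpha'|+|\alpha''|\le k+1 .
\]
One of the two orders is at most $k-2$. We put the weight on the first factor and estimate the factor of lower order in $L^\infty$. The embedding $H^2\subset L^\infty$ holds with the weight $W^{1/2}$ by \eqref{W}. Thus $|B_3^\alpha|\ls\|\bu\|_m\cD$.

Young's inequality and the smallness of $\epsilon_1$ finish the proof.
\hfill$\square$

From now on we work on an interval $[0,T]$, $T<T_*$, on which
\begin{equation}\label{boot}
\sup_{[0,T]}\|\bu\|_m\le\epsilon_1,\qquad\int_0^Tg\dd t\le1 .
\end{equation}
Set $\cE_k=\|\bu\|^2+\cE_{k,1}\sim\|\bu\|_k^2$. By \eqref{L2} and Lemma \ref{en},
\begin{equation}\label{Ek}
\ddt\cE_k+c\|v\|_k^2\le Cg\,\cE_k .
\end{equation}
Hence, for $6\le k\le m$ and $0\le t_0\le T$,
\begin{equation}\label{Hk}
\sup_{[t_0,T]}\|\bu\|_k^2+\int_{t_0}^T\|v\|_k^2\dd t\ls\|\bu(t_0)\|_k^2 .
\end{equation}

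\subsection{Integral form of solutions and the estimate of $g$}
The first component of $\bu\cdot\nabla\bu$ vanishes on the wall, and the extension of $\bu$ solves \eqref{E} in $\R^2$. So in both domains
\begin{equation}\label{Duh}
\bu(t)=\cL(t-t_0)\bu(t_0)-\int_{t_0}^t\cL(t-\tau)(\bu\cdot\nabla\bu)(\tau)\dd\tau .
\end{equation}

\begin{Lemma}\label{gl}
Assume \eqref{boot}. Let $0\le t_0\le t_1\le T$, $L\ge\max\{1,t_1-t_0\}$ and $B=\|\bu(t_0)\|_6$. Then
\[
\int_{t_0}^{t_1}g\dd t\ls L^{\frac14}B+L^{\frac12}B^2 .
\]
\end{Lemma}

{\bf Proof.}
All time integrals are over $[t_0,t_1]$. By \eqref{Hk} and H\"older's inequality,
\begin{equation}\label{two}
\int\|\bu\|_6\|v\|_6\ls L^{\frac12}B^2,\qquad
\int\|\bu\|_6^{\frac12}\|v\|_6^{\frac32}\ls L^{\frac14}B^2 .
\end{equation}
The first bound and Lemma \ref{prod} control $\int(\|u_y\|_\infty^2+\|\omega_y\|_\infty^2)$. Next, \eqref{Duh} and Lemmas \ref{lin1} and \ref{prod} give
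\[
\int(\|v_y\|_\infty+\|v_{yy}\|_\infty)\ls L^{\frac14}\Big(B+\int\|\bu\cdot\nabla\bu\|_4\Big)\ls L^{\frac14}B+L^{\frac12}B^2 .
\]
Finally, we differentiate \eqref{V} in $x$ and use $v_{xx}=-\omega_x-v_{yy}$:
\[
(\p_t+\bu\cdot\nabla)\omega_x+\omega_x=-v_{yy}+v_y\omega_x-v_x\omega_y .
\]
By Lemma \ref{prod}, the last two terms are bounded in $L^\infty$ by $C\|\bu\|_6^{1/2}\|v\|_6^{3/2}$. Integrating along particle paths, we get
\[
\int\|\omega_x\|_\infty\ls B+\int\|v_{yy}\|_\infty+L^{\frac14}B^2 .
\]
\hfill$\square$

\subsection{Decay estimates in the half-plane}
Let $\Omega=\HH$, let $\bu_0$ be as in Theorem \ref{T3}, and assume \eqref{boot}. Define
\[
E^2=\sum_{1\le|\alpha|\le m}\int(1+x)|\p^\alpha\bu|^2,\qquad
D^2=\sum_{1\le|\alpha|\le m}\int(1+x)|\p^\alpha v|^2 .
\]
We apply Gronwall's inequality in Lemma \ref{en} with $W=W_\rho$ and let $\rho\to\infty$. By \eqref{ell} and monotone convergence,
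\begin{equation}\label{ED}
\sup_{[0,T]}E^2+\int_0^TD^2\dd t\ls\epsilon^2 .
\end{equation}

\begin{Lemma}\label{d0}
If $\epsilon_0$ is small, then $\|\bu(t)\|\ls\epsilon\jap{t}^{-\gamma/2}$ on $[0,T]$.
\end{Lemma}

{\bf Proof.}
Let $Y=\sup_{[0,T]}\jap{t}^{\gamma/2}\|\bu(t)\|$. Since $\curl(\bu\cdot\nabla\bu)=u\omega_x+v\omega_y$,
\begin{align*}
\|x^{\frac12}\curl(\bu\cdot\nabla\bu)\|_{L^1_xL^2_y}
&\le\|u\|\,\|x^{\frac12}\omega_x\|_{L^2_xL^\infty_y}+\|v\|\,\|x^{\frac12}\omega_y\|_{L^2_xL^\infty_y}\\
&\ls\|u\|D+\|v\|E .
\end{align*}
As $\gamma<1$, \eqref{ED} gives $\int_0^t\|u\|D\ls\epsilon Y\jap{t}^{(1-\gamma)/2}$. By \eqref{L2}, the integral of $\|v\|$ over $[\tau,2\tau]\cap[0,T]$ is at most $\tau^{1/2}\|\bu(\tau)\|$, and its integral over $[0,1]\cap[0,T]$ is at most $Y$. Summing over dyadic $\tau$ gives $\int_0^t\|v\|\ls Y\jap{t}^{(1-\gamma)/2}$.

Take $\delta=(4+t)^{-1/2}$. From \eqref{Duh} and Lemma \ref{lin2},
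\[
\|\widehat{\bu}(t)\|_{L^2(S_\delta)}\ls\epsilon\delta^\gamma+\delta\,\epsilon Y\jap{t}^{\frac{1-\gamma}2}\ls\epsilon(1+Y)\jap{t}^{-\frac\gamma2}.
\]
On the other hand, $\|v\|^2\ge\delta^2(\|\bu\|^2-\|\widehat{\bu}\|_{L^2(S_\delta)}^2)$. Hence \eqref{L2} yields
\[
\ddt\big((4+t)^2\|\bu\|^2\big)\le2(4+t)\|\widehat{\bu}\|_{L^2(S_\delta)}^2\ls\epsilon^2(1+Y)^2\jap{t}^{1-\gamma}.
\]
Thus $Y\le C\epsilon(1+Y)$, and the lemma follows.
\hfill$\square$

\begin{Lemma}\label{d6}
If $\epsilon_0$ is small, then $\|\bu(t)\|_6^2\ls\epsilon^2\jap{t}^{-\frac12-\kappa}$ on $[0,T]$.
\end{Lemma}

{\bf Proof.}
We claim that for $0<\delta\le1\le R$,
\begin{equation}\label{split}
\|\bu\|_6^2\ls\delta^{-2}\|v\|_6^2+R^{12}\|\bu\|^2+\delta R^{-1}E^2 .
\end{equation}
By \eqref{dx} it suffices to bound $\|\p_y^ju\|^2$ for $j\le6$. The frequencies $|\eta|\le R$ contribute at most $R^{12}\|\bu\|^2$. For the others we use
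\[
\int_0^\infty|f|^2\le\ell^2\int_0^\infty|f'|^2+\ell^{-1}\int_0^\infty x|f|^2\qquad\text{if }f(0)=0,
\]
with $f=\widetilde u(\cdot,\eta)$ and $\ell=(\delta|\eta|)^{-1}$. Since $|f'|=|\eta\widetilde v|$, we get for $|\eta|\ge R$
\[
\eta^{2j}\|\widetilde u\|_{L^2_x}^2\le\delta^{-2}\eta^{2j}\|\widetilde v\|_{L^2_x}^2+\delta R^{-1}\eta^{14}\|x^{\frac12}\widetilde u\|_{L^2_x}^2 .
\]
Because $m\ge7$, integration in $\eta$ proves \eqref{split}.

Let $Z=\cE_6\exp(-C\int_0^tg)$ with $C$ as in \eqref{Ek}, so that $Z\sim\|\bu\|_6^2$. By \eqref{Ek}, \eqref{split}, \eqref{ED} and Lemma \ref{d0}, there is $c_1>0$ such that
\[
Z'+c_1\delta^2Z\ls\epsilon^2\delta^2\big(R^{12}\jap{t}^{-\gamma}+\delta R^{-1}\big).
\]
Choose $b=\max\{1,1/c_1\}$, $\delta^2=b/(b+t)$ and $R=\jap{t}^\kappa$. Since $12\kappa-\gamma=-\frac12-\kappa$, we obtain
\[
\big((b+t)Z\big)'\ls\epsilon^2\jap{t}^{-\frac12-\kappa}.
\]
As $\kappa<\frac12$, integration gives the result.
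\hfill$\square$

\subsection{Proof of Theorems \ref{T2} and \ref{T3}}
For small $\epsilon_0$, the inequalities \eqref{boot} hold strictly for small $T$. Whenever they hold, \eqref{Hk} gives $\|\bu\|_m\le C\epsilon\le\epsilon_1/2$ on $[0,T]$. By continuity and Proposition \ref{LWP}, it is enough to improve the bound on $\int_0^Tg$.

In the setting of Theorem \ref{T2}, let $T\le c_0\epsilon^{-4}$. Lemma \ref{gl} gives
\[
\int_0^Tg\dd t\le C\big(\epsilon+c_0^{\frac14}+c_0^{\frac12}\big)\le\frac12
\]
if $c_0$ and $\epsilon_0$ are small. This proves Theorem \ref{T2}.

In the setting of Theorem \ref{T3}, apply Lemma \ref{gl} on the parts of $[0,1]$ and $[2^n,2^{n+1}]$, $n\ge0$, that lie in $[0,T]$. By Lemma \ref{d6},
\[
\int_0^Tg\dd t\ls\epsilon+\sum_{n\ge0}\big(\epsilon\,2^{-n\kappa/2}+\epsilon^22^{-n\kappa}\big)\ls\epsilon ,
\]
uniformly in $T$. Hence $T_*=\infty$, and the stated estimates are \eqref{Hk}, \eqref{ED} and Lemmas \ref{d0} and \ref{d6}.

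If $\Omega=\R^2$ and the data are symmetric, the symmetry persists by uniqueness. The restriction of $\bu$ to $\HH$ is then a solution in the half-plane, and its bounds give those of $\bu$.
\hfill$\square$

\section{Nonlinear instability}

\subsection{Long periodic waves}
For $0<a\le1$ we use the change of variables
\begin{equation}\label{scale}
(u,v,p)(t,x,y)=(aU,\,a^2V,\,a^2P)(a^2t,ax,y).
\end{equation}
It transforms \eqref{E} into
\begin{equation}\label{Ea}
\left\{
\begin{aligned}
&U_t+UU_x+VU_y+P_x=0,\\
&a^2(V_t+UV_x+VV_y)+V+P_y=0,\\
&U_x+V_y=0 .
\end{aligned}
\right.
\end{equation}

We first solve \eqref{Ea} on $\T^2$, with $(U,V)=(\Psi_y,-\Psi_x)$ and $\Psi$ odd in $y$. This form is preserved in time, by uniqueness and because the mean velocity remains zero. Write
\[
\Psi=\mu\sin y+\varphi,\qquad\Delta_a=\p_y^2+a^2\p_x^2,\qquad w=\Delta_a\varphi .
\]
The vorticity equation becomes
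\begin{equation}\label{w}
w_t+\mu\cos y\,(w_x+\varphi_x)+\varphi_yw_x-\varphi_xw_y+\varphi_{xx}=0 .
\end{equation}
For functions with zero mean in $y$, Fourier series show that
\begin{equation}\label{Poin}
\|f\|\le\|f_y\|\le\|f_{yy}\|\le\|\Delta_af\| .
\end{equation}

Fix a nonzero, odd $A\in C^\infty(\T)$ that vanishes near $\pi\mathbb{Z}$. Given $N>0$, the function
\[
\phi(t,x,y)=A(y)\cos\big(x-(N+\mu t)\cos y\big)
\]
is odd in $y$ and solves $\phi_t+\mu\cos y\,\phi_x=0$. The next lemma shows that this wave survives until its frequency has grown from $N$ to $G$.

\begin{Lemma}\label{per}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $\beta>0$ and
\begin{equation}\label{par}
0<\mu\le\theta,\qquad(\theta\mu)^{-1}\le N<G,\qquad\beta^2G^3\le\theta\mu ,
\end{equation}
and put $T=(G-N)/\mu$. For every $a\in(0,1]$, the solution of \eqref{w} with $w(0)=\beta\phi(0)$ is smooth on $[0,T]$, and
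\[
\sup_{[0,T]}\sum_{i+j\le5}G^{-j}\|\p_x^i\p_y^jw\|\le C\beta,\qquad
\langle w(T),\phi(T)\rangle\ge c\beta .
\]
Here $c$ and $C$ are absolute positive constants.
\end{Lemma}

{\bf Proof.}
From \eqref{par} we have
\begin{equation}\label{small}
\mu T/G\le1,\qquad\beta^2G^2T\le\theta,\qquad
\beta T\le(\beta^2G^3/\mu)^{\frac12}(\mu G)^{-\frac12}\le\theta .
\end{equation}
For $\alpha=(i,j)$ let $\Gamma^\alpha=\p_x^i(G^{-1}\p_y)^j$, and define
\[
e^2=\sum_{|\alpha|\le5}\|\Gamma^\alpha w\|^2,\qquad
d^2=\sum_{|\alpha|\le5}\big(\|\Gamma^\alpha\varphi_{xy}\|^2+a^2\|\Gamma^\alpha\varphi_{xx}\|^2\big).
\]
Since $N\le G$, we have $e(0)\ls\beta$. By \eqref{Poin}, for $|\alpha|\le5$,
\begin{equation}\label{phied}
\|\Gamma^\alpha\varphi_x\|_{L^2_xH^1_y}\ls d,\qquad\|\Gamma^\alpha\varphi_y\|_{L^2_xH^1_y}\ls e .
\end{equation}

Apply $\Gamma^\alpha$ to \eqref{w}, test with $\Gamma^\alpha w$ and sum over $|\alpha|\le5$. The term $\varphi_{xx}$ produces $d^2$ on the left side. The commutators with $\mu\cos y$ contain a factor $G^{-1}$, and contribute at most $C\mu G^{-1}(e^2+de)$. With $f=\Gamma^\alpha\varphi$, the only remaining linear term is
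\[
\mu\int\cos y\,f_x\,\Delta_af=\mu\int\sin y\,f_xf_y .
\]
In the last integral we may subtract from $f_y$ its mean in $x$. By the Poincar\'e inequalities in $x$ and in $y$, this term is at most $\mu\|f_{xy}\|^2$ in absolute value.

The field $(\varphi_y,-\varphi_x)$ is divergence free, so the nonlinear terms reduce to commutators. These are sums of the products
\[
\Gamma^{\alpha'}\varphi_y\,\Gamma^{\alpha''}w,\qquad G\,\Gamma^{\alpha'}\varphi_x\,\Gamma^{\alpha''}w,
\]
with $|\alpha'|,|\alpha''|\le5$ and $|\alpha'|+|\alpha''|\le6$. We estimate the first factor in $L^\infty_y$. One of the two factors has order at most $3$, and we estimate that one in $L^\infty_x$ at the cost of one $\p_x$. By \eqref{phied}, the $L^2$ norms of the products are at most $Ce^2$ and $CGde$ respectively. Altogether,
\[
\frac12\ddt e^2+d^2\le C\mu d^2+C\mu G^{-1}(e^2+de)+Ce^3+CGde^2 .
\]
For small $\theta$ this gives
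\[
\ddt e^2+d^2\le C\big(\mu G^{-1}+e+G^2e^2\big)e^2 .
\]
As long as $t\le T$ and $e\le C_0\beta$, the time integral of the bracket is at most $1+C_0\theta+C_0^2\theta$, by \eqref{small}. We choose $C_0$ large and then $\theta$ small. A continuity argument and Proposition \ref{LWP} show that the solution exists on $[0,T]$ and that
\begin{equation}\label{ed}
\sup_{[0,T]}e^2+\int_0^Td^2\dd t\ls\beta^2 .
\end{equation}

It remains to prove the lower bound. From \eqref{w} and the equation for $\phi$,
\[
\ddt\langle w,\phi\rangle=-\langle\varphi_{xx}+\mu\cos y\,\varphi_x,\phi\rangle+\langle w,\varphi_y\phi_x-\varphi_x\phi_y\rangle .
\]
The second term is at most $C(e^2+Gde)$ in absolute value. For the first, we integrate by parts using
\begin{equation}\label{osc}
\phi=\frac{A(y)}{(N+\mu t)\sin y}\,\p_y\sin\big(x-(N+\mu t)\cos y\big).
\end{equation}
By \eqref{phied} it is bounded by $Cd/(N+\mu t)$. Hence \eqref{ed} and \eqref{small} give
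\[
\big|\langle w(T),\phi(T)\rangle-\beta\|\phi(0)\|^2\big|
\ls\beta\big((\mu N)^{-\frac12}+\beta T+\beta GT^{\frac12}\big)\ls\beta\theta^{\frac12}.
\]
Since $\|\phi(0)\|^2=\pi\|A\|_{L^2(\T)}^2$, the result follows for small $\theta$.
\hfill$\square$

\subsection{Localization}
Fix parameters satisfying \eqref{par}, and let $\Psi$ and $P$ be the periodic stream function and the mean-free pressure given by Lemma \ref{per}. We denote by $C_*$ constants that may depend on $\mu,N,G,\beta$, but not on $a$ or on the integer $\Lambda\ge1$ below.

By Lemma \ref{per} and \eqref{Poin}, $\|w\|_5+\|\varphi\|_5\le C_*$. Then \eqref{w} and \eqref{Poin} give $\|\varphi_t\|_3\le\|w_t\|_3\le C_*$. Reading $\nabla P$ from \eqref{Ea}, we conclude that on $[0,T]$
\begin{equation}\label{unif}
\|\Psi\|_{C^2}+\|\Psi_t\|_{C^1}+\|P\|_{C^1}\le C_* .
\end{equation}

Let $J=[2\pi\Lambda,4\pi\Lambda]$ and $Q=J\times[0,2\pi\Lambda]$. Choose $\chi\in C_c^\infty(\HH)$ equal to $1$ on $Q$ and supported within distance $1$ of $Q$, with derivatives bounded independently of $\Lambda$. Set
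\[
(U^*,V^*)=(\p_y,-\p_x)(\chi\Psi).
\]

\begin{Lemma}\label{loc}
Let $s>2$. There exist an absolute $a_0\in(0,1]$ and $\Lambda_0=\Lambda_0(\mu,N,G,\beta)$ such that the following holds for $a\le a_0$ and $\Lambda\ge\Lambda_0$. If the solution $(U,V)$ of \eqref{Ea} in $\Omega$ with data $(U^*,V^*)(0)$ is smooth on $[0,T]$, then
\[
\|U_y(T)\|_{L^2(J;H^{s-1}(\R))}\ge c\,\Lambda\beta G^{s-1},
\]
where $c>0$ depends only on $s$.
\end{Lemma}

{\bf Proof.}
The triple $(U^*,V^*,\chi P)$ solves \eqref{Ea} up to errors $F_1,F_2$ in the two momentum equations. They are supported in $\operatorname{supp}\chi\setminus Q$, which has area at most $C\Lambda$. By \eqref{unif}, $\|F_1\|^2+\|F_2\|^2\le C_*\Lambda$.

Let $\bar U=U-U^*$, $\bar V=V-V^*$ and $\mathcal{H}=\|\bar U\|^2+a^2\|\bar V\|^2$. The pressure and the transport by $(U,V)$ drop out of the energy identity for the difference, which reads
\begin{align*}
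\frac12\mathcal{H}'+\|\bar V\|^2={}&-\langle\bar UU^*_x+\bar VU^*_y+F_1,\bar U\rangle\\
&-\langle a^2\bar UV^*_x+a^2\bar VV^*_y+F_2,\bar V\rangle .
\end{align*}
The right side is at most $\frac12\|\bar V\|^2+C_*\mathcal{H}+C_*\Lambda$. Since $\mathcal{H}(0)=0$, we get $\|\bar U(T)\|^2\le C_*\Lambda$.

Let $\Phi=\mathbf{1}_Q\,\phi(T)$. It is smooth in $y$, because $A$ vanishes near $\pi\mathbb{Z}$, and $\|\Phi_y\|\le C_*\Lambda$. The function $\phi$ has only the horizontal frequencies $\pm1$. Therefore, at time $T$,
\[
\langle U^*_y,\Phi\rangle=\Lambda^2\langle\Psi_{yy},\phi\rangle_{\T^2}
=\Lambda^2\big(\langle w,\phi\rangle_{\T^2}+a^2\langle\varphi,\phi\rangle_{\T^2}\big)\ge\Lambda^2(c-Ca^2)\beta .
\]
Also $|\langle\bar U_y,\Phi\rangle|\le\|\bar U\|\,\|\Phi_y\|\le C_*\Lambda^{3/2}$. For small $a_0$ and large $\Lambda_0$ we thus have, with a smaller absolute constant $c$,
\[
\langle U_y(T),\Phi\rangle\ge c\beta\Lambda^2 .
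\]

Finally, $N+\mu T=G$. Repeated integration by parts as in \eqref{osc} gives
\[
\|\Phi(x,\cdot)\|_{H^{-l}(\R)}\le C_l\Lambda^{\frac12}G^{-l}
\]
for integers $l\ge0$, and by interpolation for all real $l\ge0$. Hence $\|\Phi\|_{L^2(J;H^{1-s})}\ls\Lambda G^{1-s}$, and the lemma follows by duality.
\hfill$\square$

\subsection{Proof of Theorem \ref{T1}}
For $K_1\ge2$ and a large $N$, to be chosen in this order, put
\[
\mu=\frac1{\theta N},\qquad\beta=N^{-m},\qquad G=K_1N^{\frac{m-1}{s-1}} .
\]
Then $G>N$, and
\[
\beta G^{s-1}=\frac{K_1^{s-1}}N,\qquad
\frac{\beta^2G^3}\mu=\theta K_1^3N^{-\nu},\qquad\nu=2m-1-\frac{3(m-1)}{s-1}.
\]
The second condition in \eqref{sm} says exactly that $\nu>0$. So \eqref{par} holds once $N$ is large in terms of $K_1$.

Since $\phi(0)$ is odd in $y$ and has horizontal frequencies $\pm1$,
\[
\|\Psi(0)\|_{H^{m+1}(\T^2)}\ls\mu+\beta\|\phi(0)\|_{H^{m-1}(\T^2)}\ls\mu+\beta N^{m-1}\ls N^{-1},
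\]
uniformly in $a$. We take as initial velocity
\[
\bu_0=(\p_y,-\p_x)\big[a\,(\chi\Psi(0))(ax,y)\big]\in C_c^\infty(\HH).
\]
Under \eqref{scale} it corresponds to $(U^*,V^*)(0)$. On its support $\jap{x}\sim\Lambda/a$. By Leibniz' rule, and by interpolation if $m$ is not an integer,
\[
\|\jap{x}^\gamma\bu_0\|_{H^m}\le C(\Lambda/a)^\gamma a^{\frac12}\Lambda\|\Psi(0)\|_{H^{m+1}(\T^2)}\le C_1\lambda,
\qquad\lambda:=\frac{\Lambda^{1+\gamma}a^{\frac12-\gamma}}N .
\]
If $T_*>T/a^2$, $a\le a_0$ and $\Lambda\ge\Lambda_0$, then Lemma \ref{loc} and \eqref{scale} give
\[
\|\jap{x}^\gamma\nabla\bu(T/a^2)\|_{H^{s-1}}\ge c(\Lambda/a)^\gamma a^{\frac12}\Lambda\beta G^{s-1}\ge c_2K_1^{s-1}\lambda .
\]
The constants $C_1$ and $c_2$ depend only on $m,s,\gamma$.

We now choose $K_1$ so that $c_2K_1^{s-1}\ge KC_1$, and then $N$ so that \eqref{par} holds. Next we fix an integer $\Lambda\ge\Lambda_0$ such that $C_1\Lambda^{1+\gamma}a_0^{1/2-\gamma}\ge N$. These choices do not involve $\epsilon$. Because $\gamma<\frac12$, for each $\epsilon\in(0,1]$ the equation $C_1\lambda=\epsilon$ determines some $a\in(0,a_0]$, and
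\[
T/a^2=C_K\,\epsilon^{-\frac4{1-2\gamma}} .
\]
If $T_*>T/a^2$, the theorem holds with $t=T/a^2$. Otherwise $\|\nabla\bu\|_\infty$ is unbounded on $[0,T_*)$ by Proposition \ref{LWP}. Since $H^{s-1}\subset L^\infty$, the required lower bound is then reached at some $t<T_*\le T/a^2$.
\hfill$\square$

\subsection{Proof of Corollary \ref{C1}}
Let $X_n$ be the set of data in $H^m_\sigma(\R^2)$ with $\sup_{t<T_*}\|\bu(t)\|_{H^s}\le n$. These data give global solutions by Proposition \ref{LWP}. By Baire's theorem it suffices to show that each $X_n$ is closed and has empty interior. We use the elementary estimate
\begin{equation}\label{diff}
\ddt\|\bu^1-\bu^2\|\le\|\nabla\bu^2\|_\infty\|\bu^1-\bu^2\|+\|\bff\|,
\end{equation}
valid when $\bu^1$ solves \eqref{E} and $\bu^2$ solves it with an additional force $\bff$.

If data in $X_n$ converge to $\bu_0$, then by \eqref{diff} the solutions converge to $\bu(t)$ in $L^2$ for each $t<T_*$. Weak lower semicontinuity of the $H^s$ norm gives $\bu_0\in X_n$. So $X_n$ is closed.

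Suppose that $X_n$ contains the closed ball of radius $\epsilon\le1$ around $\bu_0$. Theorem \ref{T1} provides a solution $\bz$, smooth on some interval $[0,t_1]$, with $\|\bz(0)\|_{H^m}\le\epsilon$ and $\|\bz(t_1)\|_{H^s}>n$. Let $\bz_h=\bz(t,x,y-h)$, and let $\bu^h$ be the solution with data $\bu_0+\bz_h(0)\in X_n$.

The sum $\bu+\bz_h$ solves \eqref{E} with the force $\bu\cdot\nabla\bz_h+\bz_h\cdot\nabla\bu$. This force tends to zero in $L^1(0,t_1;L^2)$ as $h\to\infty$, since $\nabla\bu$ and $\nabla\bz$ are bounded and vanish at infinity. By \eqref{diff}, $\bu^h(t_1,x,y+h)$ converges weakly in $L^2$ to $\bz(t_1)$. Hence $\|\bz(t_1)\|_{H^s}\le n$, a contradiction.
\hfill$\square$

\section{Conclusions}

We have shown that damping one velocity component does not stabilize the 2D Euler equations in any space $H^s(\R^2)$, $s>2$. It delays the growth of small smooth solutions until a time of order $\epsilon^{-4}$. With a vertical wall or a reflection symmetry, horizontal localization of order $\gamma>\frac12$ gives global regularity and decay.

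Some questions are not settled here. Theorem \ref{T1} and Corollary \ref{C1} do not say whether the growth ends in a singularity in finite time. Global regularity in $\R^2$ therefore remains open for large data, and also for small data without symmetry. The endpoint $\gamma=\frac12$ is not covered. Finally, for $2<s<\frac52$ we do not know whether the upper bound on $m$ in \eqref{sm} is needed.

\end{document}
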